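\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\title{Existence and stability of pulsating and rotating optical spirals\\ in a thin annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a delayed feedback diffractive optical system in a thin annulus with oblique derivative boundary conditions, for which Budzinskiy and Razgulin predicted stable rotating and pulsating spirals. We show that the model is ill-posed as it stands and determine how little is needed to repair it. For logarithmic width $\eps$, oblique angle $\alpha$ and propagation length $z_0$, it suffices to add an absorption above $|\sin\alpha|\sqrt{\eps/\pi}$, or to keep fewer than $\ln(1/\eps)/(z_0|\tan\alpha|)$ angular harmonics. Both constants are sharp. With either correction we prove the existence and stability of the predicted spirals, find the preferred direction of rotation and the onset of pulsation, and show that every small solution tends to a constant, a rotating spiral, or a pulsating spiral.
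\end{abstract}

\section{Introduction}
Spiral waves occur in chemical, biological and optical media. In optics, a Kerr layer placed in a feedback loop is enough to produce them \cite{Akh}. The corresponding models are scalar diffusion equations, so oscillations have to come from the loop or from the boundary. Dellnitz, Golubitsky, Hohmann and Stewart \cite{DGHS} showed that oblique derivative boundary conditions give the eigenfunctions of the Laplacian a spiral shape.

Budzinskiy and Razgulin \cite{BR} combined these boundary conditions with delay and diffraction in a thin annulus. Guided by the theory of thin domains \cite{HR}, they passed to an equation on a circle whose $O(2)$-equivariant Hopf normal form is known \cite{BR1,BR2}. From it they predicted stable rotating and pulsating spirals, which they then observed numerically. They left two matters open: the justification of the prediction, and the boundedness of the diffraction operator, which the center manifold theory of \cite{Faria} requires. Their informal discussion of the second point already indicates that some modes are amplified.

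The difficulty lies in the spectrum. In a disc, the root functions of the oblique derivative Laplacian do not form a basis \cite{IM}, and the eigenvalues are complex and lie in a sector \cite{KS}. In an annulus, a sector of half-angle $|\tan\alpha|$ is given in \cite{BR}, and expansions for each fixed angular harmonic in \cite{Bud}. Related $\mathcal{PT}$-symmetric Robin problems have been studied on an interval \cite{KBZ}, in curved strips \cite{KrS} and in thin layers \cite{BK}. For diffraction, however, all harmonics have to be controlled at once.

On the dynamical side, it is known that breaking the reflection symmetry at an $O(2)$ Hopf point separates the two rotating waves and turns standing waves into modulated ones \cite{GM,CK}. To apply this picture to the optical system one needs a reduction that is uniform in the width of the annulus, together with the size of the symmetry breaking.

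In this paper we settle both matters. The diffraction operator is unbounded, and no solution of the model in \cite{BR} can be stable (Theorem~\ref{t:ill}). The spectrum, however, lies in a sector of order $\sqrt\eps$, whose exact asymptotic angle we find (Theorem~\ref{t:sector}). This leads to two sharp regularizations, each of which can be taken to disappear in the thin limit (Theorem~\ref{t:reg}). Under either of them, and under the hypotheses on the circle used in \cite{BR}, we describe all the dynamics near the bifurcation point (Theorem~\ref{t:main}). Proofs are in the appendices.

\section{Description of the model}
We scale the inner radius to one and put $\Omega=\{1<\rho<R\}$, $\eps=\ln R$ and $a=\tan\alpha\neq0$. The phase modulation $u$ satisfies
\begin{equation}\label{model}
u_t=-u+D\Delta u+K\bigl|\B e^{\ii u(t-T)}\bigr|^2\ \text{ in }\Omega,\qquad \rho u_\rho=a u_\theta\ \text{ on }\partial\Omega,
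\end{equation}
with $D,K,T>0$. Let $G$ be $-\Delta$ with this boundary condition, and let $\Pi_N$ be the projection onto the angular harmonics $|n|\le N$. We take
\begin{equation}\label{prop}
\B=\Pi_N\,e^{z_0(\ii-\gamma)G},\qquad z_0>0,\quad\gamma\ge0,\quad N\le\infty .
\end{equation}
Thus the field obeys $A_z+(\ii-\gamma)\Delta A=0$ for $0<z<z_0$ and then passes through a filter. We call $\gamma$ the absorption and $N$ the aperture. The model of \cite{BR} is the case $\gamma=0$, $N=\infty$.

The constant $u=K$ is always a solution. Each eigenvalue $\Lambda$ of $G$ on a harmonic $|n|\le N$ contributes characteristic values $\lambda$ of the linearization at $u=K$, given by
\begin{equation}\label{char}
\lambda+1+D\Lambda+2Ke^{-\gamma z_0\Lambda}\sin(z_0\Lambda)\,e^{-\lambda T}=0 .
\end{equation}

We use the spiral coordinates $s=\ln\rho$ and $\phi=\theta+as$, in which the boundary condition is $u_s=0$. On functions $f(s)e^{\ii n\phi}$ the operator $G$ acts as
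\begin{equation}\label{Gn}
G_nf=e^{-2s}\bigl(-f''-2\ii anf'+\ell_nf\bigr),\qquad f'(0)=f'(\eps)=0,\qquad \ell_n=(1+a^2)n^2 .
\end{equation}

\section{Spiral excitation}
Two quantities govern what follows:
\[
\gamma_c=|\sin\alpha|\sqrt{\frac{\eps}{\pi}},\qquad N_c=\frac{\ln(1/\eps)}{z_0|\tan\alpha|}.
\]

\subsection{Oblique derivative Laplacian in a thin annulus}
\begin{theorem}[Appendix~\ref{a:spec}]\label{t:sector}
As $\eps\to0$, the supremum of $|\arg\Lambda|$ over the nonzero eigenvalues of $G$ is $(1+o(1))\gamma_c$. For fixed $n$, the only eigenvalue of $G_n$ that stays bounded is
\begin{equation}\label{princ}
\Lambda_n=\ell_ne^{-\eps}\Bigl(1-\frac{1+2\ii an}{6}\,\eps^2\Bigr)+O(\eps^4).
\end{equation}
\end{theorem}

The extremal angle comes from harmonics with $|an|\eps\approx\pi$. There the straight strip has a Jordan block \cite{KBZ}, which curvature splits by an amount of order $\sqrt\eps$. The imaginary part of \eqref{princ} agrees with \cite{Bud}. The real second-order term differs from the one printed there and is not used below.

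\subsection{Well-posedness of the two-dimensional problem}
Let $\mathcal W$ be the Fr\'echet space of real smooth functions on $\overline\Omega$ that vanish to infinite order on $\partial\Omega$.

\begin{theorem}[Appendix~\ref{a:prop}]\label{t:ill}
Let $\gamma=0$ and $N=\infty$, and let $R>1$ be arbitrary.
\begin{enumerate}
\item No estimate $\|\B A\|_{L^2}\le C\|A\|_{H^k}$ holds, even on eigenfunctions of $G$.
\item For every $K>0$ there are characteristic values with arbitrarily large real part.
\item Let $v\in C([-T,0]\times\overline\Omega)$ be any real history. For all $w\in\mathcal W$ outside a meagre set, there is no $t_0>0$ such that $|\B e^{\ii(v(t-T)+w)}|^2$ is defined and integrable on $(0,t_0)\times\Omega$.
\end{enumerate}
\end{theorem}

Hence arbitrarily small smooth perturbations of any solution cannot be continued at all, and some regularization is unavoidable. Fix $\sigma\in(0,1)$ and let $\gamma$ and $N$ depend on $\eps$ in one of two ways:
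\begin{itemize}
\item[(A)] $N=\infty$, $\gamma\ge(1+\sigma)\gamma_c$, and $\gamma\to0$ as $\eps\to0$; here we set $d=0$;
\item[(F)] $\gamma=0$ and $N\le(1-\sigma)N_c$; here we set $d=2-\sigma$.
\end{itemize}
Write $\langle\cdot\rangle$ for the mean over $0<s<\eps$, and put
\[
|f|_2^2=\langle|f|^2\rangle,\qquad \|f\|^2=\langle e^{2s}|f|^2\rangle+\tau^2|f'|_2^2,\qquad \tau=\tfrac12\cos^2\alpha .
\]
Let $X_d$ be the space of functions $u=\sum u_n(s)e^{\ii n\phi}$ with finite norm
\[
\|u\|_d=\sum_{n\in\mathbb Z}\bigl((1+n^2)\|u_n\|+\eps^{-d}|u_n'|_2\bigr).
\]
Since $\sup|f|\le C\|f\|$, this is a Banach algebra with a constant independent of $\eps$. Trigonometric polynomials in $\phi$, such as the initial data of \cite{BR}, have norms that stay bounded as $\eps\to0$.

\begin{theorem}[Appendix~\ref{a:prop}]\label{t:reg}\leavevmode
\begin{enumerate}
\item Under (A) or (F), $\|\B u\|_0\le C\|u\|_d$ for all small $\eps$, with $C$ independent of $\eps$.
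\item Suppose instead that $N=\infty$ and $\gamma\le(1-\sigma)\gamma_c$, or that $\gamma=0$ and $N\ge(1+\sigma)N_c$. Then there is a characteristic value with $\re\lambda\to+\infty$ as $\eps\to0$, locally uniformly in $K>0$.
\end{enumerate}
\end{theorem}

Under (A) or (F), the method of steps gives a unique global mild solution for every real history in $C([-T,0];X_d)$. Stability and convergence below refer to this space.

\subsection{Bifurcation analysis of the limit problem}
With $\tilde D=(1+a^2)D$ and $\tilde z_0=(1+a^2)z_0$, the equation on the circle is
\begin{equation}\label{limit}
u_t=-u+\tilde Du_{\phi\phi}+K\bigl|e^{-\ii\tilde z_0\partial_\phi^2}e^{\ii u(t-T)}\bigr|^2 .
\end{equation}
At a Hopf point $\hat K$, its solutions are close to $K+2\re\sum_\pm\eta_\pm e^{\pm\ii n_*\phi}$. The cubic normal form for $p_\pm=|\eta_\pm|$ is
\[
\dot p_\pm=p_\pm\bigl(A_1(K-\hat K)+A_2^{(1)}p_\pm^2+A_2^{(2)}p_\mp^2\bigr),
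\]
with coefficients given in closed form in \cite{BR2}. We assume the supercritical situation considered in \cite{BR}.

\begin{assumption}\label{H}
At $K=\hat K>0$, the equations $\lambda+1+\tilde Dn^2+2K\sin(\tilde z_0n^2)e^{-\lambda T}=0$, $n\in\mathbb Z$, have no roots with $\re\lambda\ge0$ except $\pm\ii\nu_*$ for $n=\pm n_*$, where $\nu_*,n_*>0$. Moreover,
\[
A_2^{(1)}<0,\qquad A_2^{(1)}+A_2^{(2)}<0,\qquad A_2^{(1)}\ne A_2^{(2)}.
\]
\end{assumption}

Put $\chi=A_2^{(2)}/A_2^{(1)}$. On the circle, rotating waves are stable if $\chi>1$ and standing waves are stable if $|\chi|<1$. With $S=1+\tilde Dn_*^2+\ii\nu_*$ we also define
\begin{equation}\label{kappa}
\kappa=\frac{2\hat Kn_*^3\nu_*\tan\alpha}{3}\cdot\frac{\tilde DT+\tilde z_0\cot(\tilde z_0n_*^2)}{\re S+T|S|^2}.
\end{equation}

\subsection{Application of one-dimensional analysis}
We consider $n_*$-armed solutions of the form
\begin{equation}\label{form}
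u=K+2\sum_\pm p_\pm\cos\bigl(\omega_\pm t\pm n_*(\theta+a\ln\rho)+\varphi_\pm\bigr)+o(p_++p_-),\qquad\omega_\pm=\nu_*+o(1).
\end{equation}
A \emph{rotating spiral} has exactly one nonzero amplitude and is stationary in a rotating frame. A \emph{pulsating spiral} has two nonzero amplitudes and is periodic in a rotating frame. The orbit of a solution consists of its time shifts and rotations, and ``stable'' means orbitally asymptotically stable.

\begin{theorem}[Appendix~\ref{a:nf}]\label{t:main}
Let Assumption~\ref{H} hold, together with (A), or with (F) and $N\ge2n_*$. There are $\eps_0,\mu_0,\delta_0>0$ such that the following is true for $\eps<\eps_0$ and $|K-\hat K|<\mu_0$. Here $o(\cdot)$ refers to $(\eps,K)\to(0,\hat K)$.
\begin{enumerate}
\item \emph{Thresholds.} The two waves in \eqref{form} begin to grow at values $K_\pm=\hat K+o(1)$ that satisfy
\[
K_--K_+=(\kappa+o(1))\,\eps^2 .
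\]
Relabel the signs as $1,2$ so that $K_1\le K_2$. There is a third threshold
\[
K_3=K_1+\frac{1+o(1)}{1-\chi}(K_2-K_1)\ \text{ if }|\chi|<1,\qquad
K_3=K_2+\frac{1+o(1)}{\chi-1}(K_2-K_1)\ \text{ if }\chi>1 .
\]
\item \emph{Existence.} Let $m_j=A_1(K-K_j)/|A_2^{(1)}|$. For $K>K_j$, $j=1,2$, there is a rotating spiral $\mathsf R_j$ with $p_j^2=(1+o(1))m_j$. For $K>K_3$ there is a pulsating spiral $\mathsf P$ with
\[
(p_1^2,p_2^2)=\frac{(m_1-\chi m_2,\ m_2-\chi m_1)}{1-\chi^2}+o(|m_1|+|m_2|).
\]
\item \emph{Stability.} The constant is stable for $K<K_1$ and unstable for $K>K_1$.

If $\chi>1$, then $\mathsf R_1$ is stable, $\mathsf P$ is unstable, and $\mathsf R_2$ is unstable for $K<K_3$ and stable for $K>K_3$.

If $|\chi|<1$, then $\mathsf P$ is stable, $\mathsf R_2$ is unstable, and $\mathsf R_1$ is stable for $K<K_3$ and unstable for $K>K_3$.
\item \emph{Completeness.} Every solution with $\sup_{-T\le t\le0}\|u(t)-K\|_d<\delta_0$ converges to the constant or to the orbit of one of these spirals.
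\end{enumerate}
\end{theorem}

The constant $\kappa$ does not depend on the regularization. By Theorem~\ref{t:reg}, the stability statement fails if $1+\sigma$ in (A) is replaced by $1-\sigma$, or if $1-\sigma$ in (F) is replaced by $1+\sigma$.

\section{Comparison with earlier simulations}
We report no simulations of our own, and we do not claim that the finite values of $\eps$ and $K-\hat K$ used in \cite{BR} lie within the range of Theorem~\ref{t:main}. Both parameter sets there have $0<\tilde z_0n_*^2<\pi/2$. For $\alpha>0$, formula \eqref{kappa} then gives $\kappa>0$, so the preferred wave is $\cos(n_*\phi+\nu_*t)$. This is the spiral called outward in \cite{BR}, and it is the one that prevailed there.

\subsection{Rotating parameters}
For $\chi>1$, the simulations suggested that obliqueness removes the competition between the two directions. By Theorem~\ref{t:main}, it does so only for $K_1<K<K_3$, an interval of length $O(\eps^2)$. Beyond $K_3$ both spirals are stable.

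\subsection{Standing parameters}
For $|\chi|<1$ and $\kappa\ne0$, the first stable pattern is a rigidly rotating spiral, although the circle has no stable rotating wave near onset. Pulsation starts at $K_3$. If $K=K_1+m(K_2-K_1)$ with fixed $m>1/(1-\chi)$, then
\[
\frac{p_2^2}{p_1^2}\longrightarrow\frac{(1-\chi)m-1}{(1-\chi)m+\chi}\in(0,1)\qquad(\eps\to0).
\]
This quantifies the uneven sum of two spirals seen in \cite{BR}.

\section{Conclusion}
The spirals predicted from the circle exist and are stable once the loop has a vanishingly small absorption or a logarithmically large aperture, and they exhaust the local dynamics. Without a correction, stability is impossible. We have not decided whether the unregularized equation has exact spiral solutions. On the other side of the two thresholds, we prove linear instability of the constant state, not the absence of all stable patterns.

\appendix
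\section{The spectrum}\label{a:spec}
Throughout, $\eps$ is small and $c,C$ denote positive constants independent of $\eps$ and $n$. We regard $G_n$ as an operator in $H^1(0,\eps)$ with the inner product of $\|\cdot\|$.

\begin{lemma}\label{l:en}
For $f$ in the domain of $G_n$ we have $(G_nf,f)=I_0+\tau^2I_1$, where
\begin{align*}
I_0&=\langle e^{2s}(G_nf)\bar f\rangle=\langle|f'+\ii anf|^2+n^2|f|^2\rangle-2\ii an\re\langle f'\bar f\rangle,\\
I_1&=\bigl\langle e^{-2s}\bigl(|f''+\ii anf'|^2+(n^2+2\ii an)|f'|^2-2\ell_nf\bar f'\bigr)\bigr\rangle .
\end{align*}
Consequently,
\begin{equation}\label{coer}
\re(G_nf,f)\ge c\bigl(n^2\|f\|^2+\eps^{-2}|f'|_2^2\bigr),\qquad|\im(G_nf,f)|\le Cn^2\|f\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Integrate by parts, starting from $I_1=-\langle(G_nf)\bar f''\rangle$. No boundary terms appear because $f'$ vanishes at both ends. For \eqref{coer}, use
\[
2\ell_n\tau^2|f||f'|=n^2\tau|f||f'|\le\tfrac12n^2(|f|^2+\tau^2|f'|^2)
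\]
and the Dirichlet inequality $|(e^{\ii ans}f')'|_2\ge\pi\eps^{-1}|f'|_2$.
\end{proof}

The Sturm--Liouville operator $G_n$ has compact resolvent, and by \eqref{coer} its numerical range lies in a half-strip. Hence $e^{-tG_n}$ is a contraction for $t\ge0$, is holomorphic for $\re t>0$, and extends to imaginary $t$. This defines \eqref{prop} on each harmonic.

\begin{lemma}\label{l:pr}
For $|n|\le n_\eps:=1/(8|a|\eps)$, the operator $G_n$ has an eigenpair $(\Lambda_n,f_n)$ with
\[
|\Lambda_n-\ell_n|\le4\eps\ell_n,\qquad f_n(0)=1,\qquad\sup|f_n'|\le Cn^2\eps^2 .
\]
There is a projection $P_n$ onto $\mathbb Cf_n$ that commutes with $G_n$ and has $\|P_n\|\le C$. Set $P_n=0$ for $|n|>n_\eps$. Then for $h\in\ker P_n$ in the domain of $G_n$,
\begin{align}
\re(G_nh,h)&\ge c_0\eps^{-2}\|h\|^2&&\text{for all }n,\label{gap}\\
\im(G_nh,h)&=(2an+O(n^2\eps))\|h\|^2&&\text{for }|n|\le n_\eps.\label{imag}
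\end{align}
For fixed $n$, the expansion \eqref{princ} holds.
\end{lemma}
\begin{proof}
For $n=0$ take $(\Lambda_0,f_0)=(0,1)$. Otherwise let $\Lambda=\ell_n(1+\xi)$ with $|\xi|\le4\eps$, and solve the eigenvalue equation with $f(0)=1$, $f'(0)=0$:
\[
e^{2\ii ans}f'(s)=-\ell_n\int_0^se^{2\ii ant}\bigl((1+\xi)e^{2t}-1\bigr)f(t)\,dt .
\]
This gives $f'=O(n^2\eps^2)$ and $f=1+O(n^2\eps^3)$. The function $m=e^{2\ii ans}f$ therefore satisfies $|m-1|\le\frac14+O(\eps)$. The condition $f'(\eps)=0$ reads
\[
\xi\langle e^{2s}m\rangle+\langle(e^{2s}-1)m\rangle=0 .
\]
On $|\xi|=4\eps$ the left side differs from $\xi$ by at most $\frac94\eps+O(\eps^2)$, so Rouch\'e's theorem gives a root. For fixed $n$, replacing $f$ by $1$ gives
\[
1+\xi=\langle e^{2\ii ans}\rangle/\langle e^{(2+2\ii an)s}\rangle+O(\eps^4),
\]
which is \eqref{princ}.

The operator $G_n$ is symmetric for the bilinear form $[h,f]=\langle e^{(2+2\ii an)s}hf\rangle$. Put $P_nh=f_n[h,f_n]/[f_n,f_n]$. Both $[f_n,f_n]$ and $[1,f_n]$ lie within $\frac13$ of $1$. Hence $P_n$ is uniformly bounded, and $[h,f_n]=0$ implies $\sup|h|\le C\eps|h'|_2$. With Lemma~\ref{l:en} this gives \eqref{gap} and \eqref{imag}. For $|n|>n_\eps$, \eqref{gap} follows from the term $n^2\|f\|^2$ in \eqref{coer}.
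\end{proof}

\begin{lemma}\label{l:res}
Fix $\sigma,c_1>0$. If $|\Lambda|\ge c_1\eps^{-2}$ and $|\im\Lambda|\ge(1+\sigma)\gamma_c|\Lambda|$, then $G_n-\Lambda$ is invertible for every $n$, and $\|(G_n-\Lambda)^{-1}\|\le C$. Moreover, $G$ has eigenvalues with
\[
|\Lambda|=(1+o(1))\frac{\pi^2}{\eps^2\sin^2\alpha},\qquad|\arg\Lambda|=(1+o(1))\gamma_c .
\]
\end{lemma}
\begin{proof}
Put $x=s/\eps$, $\beta=an\eps$, $w=\eps^2\Lambda$ and $\vartheta=|\im w|/|w|$. Define $p$ by $p^2=w-\eps^2n^2$ and $q:=\im p>0$. Until the last two steps we assume only that $|w|\ge c_1$ and $\vartheta\ge c\sqrt\eps$.

The substitution $y=e^{\ii\beta x}f$ turns $\eps^2e^{2s}(G_n-\Lambda)$ into $H-p^2-wV$ in $L^2(0,1)$. Here $V=e^{2\eps x}-1$, and $H=-\partial_x^2$ with $y'=\ii\beta y$ at both ends. With $t=(p+\beta)/(p-\beta)$, the solutions of $-y''=p^2y$ that satisfy the left and right conditions are $e^{-\ii px}+te^{\ii px}$ and $e^{\ii px}+t^{-1}e^{\ii p(2-x)}$. Forming Green's function, we obtain
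\[
\mathcal R_0:=(H-p^2)^{-1}=\mathcal R_{\rm Neu}+\sum_\pm b_\pm\,e_\pm\otimes e_\pm,\qquad b_\pm=\frac{\pm\ii\beta}{p(p\mp\beta)(1-e^{2\ii p})}.
\]
Here $\mathcal R_{\rm Neu}$ is the Neumann resolvent, $e_+=e^{\ii px}$, $e_-=e^{\ii p(1-x)}$, and $e\otimes e$ has kernel $e(x)e(x')$. Since $\|e_\pm\|_{L^2}^2\le|1-e^{2\ii p}|/(2q)$ and $|\im w|\le2|p|q$,
\begin{equation}\label{rank}
\|\mathcal R_{\rm Neu}\|\le\frac1{|\im w|},\qquad|b_\pm|\,\|e_\pm\|_{L^2}^2\le\frac{|\beta|}{|p\mp\beta|\,|\im w|}.
\end{equation}
We have to invert $I-w\mathcal R_0V$. If $|p\mp\beta|\ge\eps^{1/4}|\beta|$ for both signs, then $\|w\mathcal R_0V\|=O(\eps^{1/4})$ and a Neumann series suffices.

\emph{The resonant case.} Otherwise $|p\mp\beta|<\eps^{1/4}|\beta|$ for one sign, which we fix. Then
\begin{equation}\label{reso}
w=(1+o(1))\frac{\beta^2}{\sin^2\alpha},\qquad q=(1+o(1))\frac{\vartheta|\beta|}{2\sin^2\alpha},\qquad|\beta|\ge c .
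\end{equation}
Write $\mathcal R_0=\mathcal R_1+b_\pm e_\pm\otimes e_\pm$. By \eqref{rank} and $|p\mp\beta|\ge q$,
\[
\|w\mathcal R_1V\|=O(\sqrt\eps),\qquad\eps|wb_\pm|\,\|e_\pm\|_{L^2}^2\le C\eps/\vartheta^2=O(1).
\]
By the formula for a rank-one perturbation, $I-w\mathcal R_0V$ is invertible exactly when
\[
\mathcal D=1-wb_\pm\int_0^1e_\pm V(I-w\mathcal R_1V)^{-1}e_\pm\,dx=1-2\eps wb_\pm\int_0^1xe_\pm^2\,dx+O(\sqrt\eps)
\]
is nonzero, and its inverse then has norm $O(1+|\mathcal D|^{-1})$. Next,
\[
\int_0^1xe_\pm^2\,dx=\pm\frac{e^{2\ii p}}{2\ii p}+O\Bigl(\frac{|1-e^{2\ii p}|}{|p|}\Bigr),
\]
and the remainder contributes $O(\eps/\vartheta)$ to $\mathcal D$. Therefore
\begin{equation}\label{det}
\mathcal D=1-\frac{\eps w\beta}{p^2(p\mp\beta)(e^{-2\ii p}-1)}+O(\sqrt\eps).
\end{equation}

\emph{Upper bound.} Let $\vartheta\ge(1+\sigma)\gamma_c$, and suppose that $\mathcal D\to0$ along a sequence with $\eps\to0$. Then
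\[
(p\mp\beta)(e^{-2\ii p}-1)=(1+o(1))\,\eps\beta/\sin^2\alpha .
\]
The left side has modulus at least $2q^2\ge c\eps\beta^2$, so $\beta$ is bounded. Since $|p\mp\beta|\ge c\sqrt\eps$, we get $e^{-2\ii p}\to1$. Along a subsequence, $p\to j\pi$ with an integer $j\neq0$, and
\[
Z:=(p\mp\beta)(p-j\pi)=(1+o(1))\frac{\ii\eps\beta}{2\sin^2\alpha}.
\]
Both factors of $Z$ have imaginary part $q$, so the Cauchy--Schwarz inequality gives $|Z|-\re Z\ge2q^2$. By \eqref{reso} this means $\vartheta^2\le(1+o(1))\gamma_c^2/|j|$, a contradiction.

Thus $I-w\mathcal R_0V$ has a uniformly bounded inverse, and $\|\mathcal R_0\|\le C/(\eps|w|)$. If $(G_n-\Lambda)f=h$, it follows that $|f|_2\le C|h|_2/(\eps|\Lambda|)$. The formula for $I_0$ then gives
\[
|f'|_2^2\le C\re I_0\le C\bigl(|\Lambda||f|_2^2+|h|_2|f|_2\bigr)\le C|h|_2^2 .
\]

\emph{Lower bound.} Choose $n$ with $\beta=\pi+O(\eps)$ and put $p=\pi+\sqrt\eps\,\xi$. By \eqref{det},
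\[
\mathcal D\longrightarrow1-\frac{\ii\pi}{2\xi^2\sin^2\alpha}
\]
locally uniformly in $\im\xi>0$. By Hurwitz's theorem, $\mathcal D$ has a zero $\xi\to(1+\ii)\sqrt\pi/(2|\sin\alpha|)$. At this zero, $w\to\pi^2/\sin^2\alpha$ and $\im w=(1+o(1))\pi^{3/2}\sqrt\eps/|\sin\alpha|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sector}]
The nonzero $\Lambda_n$ have arguments $O(\eps)$. All other nonzero eigenvalues satisfy $\re\Lambda\ge c_0\eps^{-2}$ by \eqref{gap}, so Lemma~\ref{l:res} applies to them.
\end{proof}

\section{The propagator}\label{a:prop}
\begin{lemma}\label{l:root}
Let $|\Lambda|\to\infty$, and put $Q=-2Ke^{-\gamma z_0\Lambda}\sin(z_0\Lambda)/(1+D\Lambda)$. If $\ln|Q|=o(|\Lambda|)$, then \eqref{char} has a root $\lambda=T^{-1}\Log Q+o(1)$.
\end{lemma}
\begin{proof}
It suffices to solve $T\lambda-\Log Q+\Log\bigl(1+\lambda/(1+D\Lambda)\bigr)=0$. The last term tends to zero on the unit disc centered at $T^{-1}\Log Q$, so Rouch\'e's theorem applies.
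\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ill}]
In this proof the constants may depend on $R$. Put $h=R-1$ and let $|n|\to\infty$ with $an<0$. The function $\rho^{-1/2}Y(\rho)e^{\ii n\theta}$ is an eigenfunction with eigenvalue $p^2$ if
\[
-Y''+(n^2-\tfrac14)\rho^{-2}Y=p^2Y,\qquad\rho Y'=(\tfrac12+\ii an)Y\ \text{ at }\rho=1,R .
\]
Impose the left condition and $Y(1)=1$. For $|\im p|\le1$ and $|p|\ge n^2$, the Volterra equation gives $Y=\cos p(\rho-1)+O(n^2/|p|)$. Inserting this into the equation for $Y'(R)$ turns the right condition into
\[
-p\sin ph+\omega\cos ph+O(n^4/|p|)=0,\qquad\omega=\frac hR\Bigl(\frac{n^2}2+\frac38+\ii an\Bigr).
\]
Let $p_0=\pi n^6/h$ and $p=p_0+(\omega+\xi)/(hp_0)$ with $|\xi|\le1/|n|$. The left side becomes $\pm\xi+O(n^{-2})$. Rouch\'e's theorem gives an eigenvalue $\Lambda$ with
\[
|\Lambda|\asymp n^{12},\qquad\im\Lambda=2an/R+o(1),\qquad|e^{\ii z_0\Lambda}|\ge e^{k|n|}\ \text{ for some }k>0 .
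\]
The normalized eigenfunctions are uniformly bounded, and each of their derivatives grows at most polynomially in $n$. This proves the first claim. The second follows from Lemma~\ref{l:root}.

For the third claim, let $\psi_n$ be the $L^2$-normalized multiple of $\rho^{-1/2}Ye^{-\ii n\theta}$. It satisfies the transposed boundary condition. Testing the Schr\"odinger equation against it shows that, for any weak solution,
\[
\int_\Omega(\B A)\psi_n=e^{\ii z_0\Lambda}\int_\Omega A\psi_n .
\]
So if the intensity is integrable on some $(0,t_0)\times\Omega$, then $w$ belongs to one of the closed sets
\[
\mathcal W_j=\Bigl\{w:\ \Bigl\|\int_\Omega e^{\ii(v(t)+w)}\psi_n\Bigr\|_{L^2(-T,\,-T+T/j)}\le je^{-k|n|}\ \text{ for all our }n\Bigr\},\qquad j\in\mathbb N .
\]
It remains to show that these sets have empty interior.

Suppose that $w_0$ is interior to $\mathcal W_j$, and put $U=e^{\ii(v+w_0)}$. Choose an interval $J\subset(-T,-T+T/j)$ and a smooth $U_1$ with $|U(t)-U_1|\le\frac12$ for $t\in J$. Choose a cut-off $0\le\chi_0\in C_c^\infty(\Omega)$ with $\int\chi_0|\psi_n|^2\ge\frac12$ for all $n$. Then $\re\int U\chi_0\overline{U_1\psi_n}\,\psi_n\ge\frac14$ on $J$. Hence the real or the imaginary part $w_n$ of $\chi_0\overline{U_1\psi_n}$ satisfies
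\[
\Bigl\|\int_\Omega Uw_n\psi_n\Bigr\|_{L^2(J)}\ge c .
\]
Put $\delta_n=e^{-k|n|/2}$. Then $\delta_nw_n\to0$ in $\mathcal W$, so $w_0+\delta_nw_n\in\mathcal W_j$ for large $|n|$. This gives
\[
2j\delta_n^2\ge\Bigl\|\int_\Omega U(e^{\ii\delta_nw_n}-1)\psi_n\Bigr\|_{L^2(J)}\ge c\delta_n-C\delta_n^2,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Lemma~\ref{l:pr} gives
\[
|f'|_2\le C\bigl(\|(I-P_n)f\|+n^2\eps^2\|f\|\bigr),\qquad\|(I-P_n)f\|\le C\bigl(|f'|_2+n^2\eps^2\|f\|\bigr).
\]
Since $d<2$, it follows that, uniformly in $\eps$,
\begin{equation}\label{equiv}
\|u\|_d\asymp\sum_n\bigl((1+n^2)\|u_n\|+\eps^{-d}\|(I-P_n)u_n\|\bigr).
\end{equation}

Assume (A). Then $|e^{z_0(\ii-\gamma)\Lambda_n}|\le1$, because $|\arg\Lambda_n|=O(\eps)$. On $\ker P_n$, write the propagator as a Dunford integral over the boundary of
\[
\{\re\Lambda\ge\tfrac12c_0\eps^{-2},\ |\im\Lambda|\le(1+\tfrac\sigma2)\gamma_c\re\Lambda\}.
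\]
By \eqref{gap} and Lemma~\ref{l:res}, this set contains the spectrum of the restriction, and the resolvent is uniformly bounded on its boundary. There we also have $|e^{z_0(\ii-\gamma)\Lambda}|\le e^{-z_0\sigma\gamma_c\re\Lambda/2}$. The integral is therefore $O(e^{-c\eps^{-3/2}})$, uniformly in $n$.

Assume (F). For $|n|\le N$ we have $\im\Lambda_n=o(1)$. By \eqref{imag}, the norm of $e^{\ii z_0G_n}$ on $\ker P_n$ is at most $2e^{2z_0|a|N}\le2\eps^{-2+2\sigma}$. Since $(1+N^2)\eps^{-2+2\sigma}\le C\eps^{-d}$, the first claim follows from \eqref{equiv}.

For the second claim we apply Lemma~\ref{l:root}. If $N=\infty$ and $\gamma\le(1-\sigma)\gamma_c$, the eigenvalue from Lemma~\ref{l:res} has $\ln|Q|\asymp\eps^{-3/2}$.

If $\gamma=0$ and $N\ge(1+\sigma)N_c$, take $n=\lceil(1+\sigma)N_c\rceil$. Since $n\eps\to0$, the characteristic function of the rescaled problem in Lemma~\ref{l:res} converges locally uniformly to that of the Neumann problem on $(0,1)$. So there is an eigenvalue with $\eps^2\Lambda\to\pi^2$. Its eigenfunction lies in $\ker P_n$, and \eqref{imag} gives $\im\Lambda=2an+o(1)$. Hence $\ln|Q|=2\sigma\ln(1/\eps)+O(1)$.
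\end{proof}

\section{The normal form}\label{a:nf}
Put $v=u-K$, $L=1+DG$ and $F(v)=|\B e^{\ii v}|^2-1$. Then \eqref{model} becomes
\[
\dot v=-Lv+KF(v(t-T)).
\]
By Theorem~\ref{t:reg}, $F:X_d\to X_0$ is real analytic, and each of its derivatives is bounded on bounded sets uniformly in $\eps$. Let $M=\hat KF'(0)$, and write $v_t$ for the history at time $t$.

Let $\lambda_\pm(K)$ be the root of \eqref{char} near $\ii\nu_*$ for $\Lambda=\Lambda_{\pm n_*}$. At the limit point $\lambda=\ii\nu_*$, $K=\hat K$, $\Lambda=\ell_{n_*}$, $\gamma=0$, the $\lambda$-derivative of \eqref{char} is $1+TS\ne0$, and
\[
\partial_K\lambda=\frac{S}{\hat K(1+TS)},\qquad\partial_\Lambda\lambda=\frac{z_0S\cot(\tilde z_0n_*^2)-D}{1+TS}.
\]
Hence
\[
A_1=\re\partial_K\lambda=\frac{\re S+T|S|^2}{\hat K|1+TS|^2}>0,\qquad\im\partial_\Lambda\lambda=\frac{\nu_*\bigl(DT+z_0\cot(\tilde z_0n_*^2)\bigr)}{|1+TS|^2}.
\]
So $\re\lambda_\pm$ has a unique zero $K_\pm$ near $\hat K$. By \eqref{princ},
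\[
\re(\lambda_+-\lambda_-)=\bigl(\tfrac23\ell_{n_*}an_*\im\partial_\Lambda\lambda+o(1)\bigr)\eps^2 .
\]
Dividing by $A_1$ gives $K_--K_+=(\kappa+o(1))\eps^2$.

\subsection{Uniform center manifold}
For $\zeta\in\mathbb C^2$ define the history
\[
(\Phi\zeta)(t)=2\re\sum_\pm\zeta_\pm e^{\lambda_\pm(\hat K)t}f_{\pm n_*}e^{\pm\ii n_*\phi}.
\]
Rotations act on $\zeta$ by $e^{\varphi J}$, where $J=\operatorname{diag}(\ii,-\ii)$.

\begin{lemma}\label{l:dich}
There are $\varpi,C>0$, independent of $\eps$, and a uniformly bounded equivariant splitting $v_t=\Phi\zeta(t)+y_t$ of histories with the following property. Every solution of $\dot v=-Lv+Mv(t-T)+b(t)$ satisfies
\begin{gather*}
\dot\zeta_\pm=\lambda_\pm(\hat K)\zeta_\pm+\pi_\pm b,\\
\|y_t\|\le Ce^{-\varpi(t-t_0)}\|y_{t_0}\|+C\sup_{t_0\le t'\le t}e^{-\varpi(t-t')}\|b(t')\|_0 .
\end{gather*}
Here $\pi_\pm b$ is $(1+TS)^{-1}+o(1)$ times the coefficient of $f_{\pm n_*}$ in $P_{\pm n_*}b_{\pm n_*}$.
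\end{lemma}
\begin{proof}
Let $P$ act as $P_n$ on the harmonics $|n|\le N_0$ and as zero on the others. It commutes with $L$ and $M$. By \eqref{coer}, \eqref{gap} and \eqref{equiv}, on $\ker P$ and for $\eps N_0$ small,
\[
\|e^{-tL}\|_{X_d\to X_d}\le Ce^{-t},\qquad\|e^{-tL}\|_{X_0\to X_d}\le Ce^{-t}\bigl(e^{-cN_0^2t}+\eps^{-d}e^{-ct/\eps^2}\bigr),
\]
with $c,C$ independent of $N_0$. In the supremum norm with weight $e^t$, the delay term in Duhamel's formula thus has norm at most $C(N_0^{-2}+\eps^{2-d})$. For a large fixed $N_0\ge2n_*$ and small $\eps$ this is less than $\frac12$, which gives the estimate on $\ker P$.

On the range of $P$ we have $2N_0+1$ scalar delay equations. Those with $|n|>N$ have no delay term and decay. The coefficients of the others converge to those on the circle. By Assumption~\ref{H}, all their roots have real parts below a fixed negative number, except for the simple roots $\lambda_\pm$ and $\bar\lambda_\pm$. The usual spectral decomposition for delay equations \cite{DGVW} completes the proof.
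\end{proof}

\begin{lemma}\label{l:cm}
For $K$ near $\hat K$ there is a rotation-invariant, locally invariant manifold $y=h(\zeta,K)$. Its size and the $C^6$ norm of $h$ are controlled uniformly in $\eps$. Every solution that starts near zero is exponentially tracked by a solution on the manifold, as long as the latter stays small. The tracking error is at most $Ce^{-\varpi t/2}\|y_0-h(\zeta(0),K)\|$.

After an equivariant linear change $I+O(K-\hat K)$, the reduced equation is
\[
\dot\zeta=\mathcal V(\zeta)=\operatorname{diag}(\lambda_\pm(K))\zeta+\mathcal N(\zeta,K),\qquad\mathcal N=O(|\zeta|^3).
\]
The real parts of the coefficients of $\zeta_\pm|\zeta_\pm|^2$ and $\zeta_\pm|\zeta_\mp|^2$ in $\mathcal N_\pm$ are $A_2^{(1)}+o(1)$ and $A_2^{(2)}+o(1)$.
\end{lemma}
\begin{proof}
We follow the Lyapunov--Perron construction \cite{VG}, \cite[Ch.~IX]{DGVW}, keeping track of constants. Multiply $b=KF(v(t-T))-Mv(t-T)$ by smooth cut-offs in $|\zeta|/\delta$ and $\|y\|/\delta$. For $|K-\hat K|\le\delta$, the result $\tilde b$ is $O(\delta^2)$ and has Lipschitz constant $O(\delta)$. It is smooth, with bounds independent of $\eps$, where $\|y\|<\delta$.

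Let $\mathcal K$ send a forcing of growth $O(e^{k|t|})$ to the solution of the same growth with $\zeta(0)=0$. By Lemma~\ref{l:dich} and $\re\lambda_\pm(\hat K)\to0$, its norm is bounded uniformly in small $\eps$ and in $k\in[\varpi/20,\varpi/2]$. For a small $\delta$ independent of $\eps$, the equation
\[
v_t=\Phi\bigl(e^{\lambda_\pm(\hat K)t}\zeta_\pm\bigr)+(\mathcal K\tilde b(v))_t
\]
is thus a $\frac12$-contraction in all these weights. Its solution has $y=O(\delta^2)$ and defines $h$, with Lipschitz constant $O(\delta)$.

By the theorem on contractions in a scale of spaces \cite{VG}, $h$ is $C^6$ and its derivatives are obtained by formal differentiation. The derivative of order $j$ solves a linear equation with the same contraction constant in the weight $k=j\varpi/20$. This gives the uniform bounds.

For tracking, correct a given solution by a function of size $O(e^{-\varpi t/2})$ on $t\ge0$. Integrate the $\zeta$-component of the correction from $+\infty$, and choose its initial $y$-component so that the corrected history lies on the manifold. This is again a contraction, with free term of size $\|y_0-h(\zeta(0),K)\|$.

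The reduced field is equivariant, and it is odd because $e^{\pi J}=-I$. In the variables $(\zeta_+,\bar\zeta_-)$ its linear part is complex linear, with the separated eigenvalues $\lambda_+(K)$ and $\bar\lambda_-(K)$. It can therefore be diagonalized as stated.

It remains to find the cubic terms at $K=\hat K$. Let $F_2,F_3$ be the Taylor forms of $F$, and write $v=H_1(\zeta)+H_2(\zeta)+O(|\zeta|^3)$ on the manifold. Each quadratic monomial in $\zeta,\bar\zeta$ has a harmonic $n\in\{0,\pm2n_*\}$ and a rate $\lambda$ tending to $0$ or $\pm2\ii\nu_*$. Its coefficient in $H_2$ is obtained by applying
\[
\hat Ke^{-\lambda T}(\lambda+L-e^{-\lambda T}M)^{-1}
\]
to its coefficient in $F_2(H_1,H_1)$. On these harmonics the inverse is uniformly bounded from $X_0$ to $X_d$. This follows from Assumption~\ref{H} on the range of $P_n$, and from \eqref{gap} and $d<2$ on its kernel. The cubic terms of the reduced field are
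\[
\hat K\pi_\pm\bigl(2F_2(H_1,H_2)+F_3(H_1,H_1,H_1)\bigr),
\]
evaluated at time $-T$ along the linear flow.

For fixed $n$, $\|(f_n-1)e^{\ii n\phi}\|_d=O(\eps^{2-d})$. The operators above, including $\B$, are uniformly bounded and act on $f_ne^{\ii n\phi}$ through scalars that converge to their values on the circle. Only harmonics $|n|\le2n_*$ of the propagated field enter the cubic terms, so the aperture has no effect. The coefficients therefore converge to those given by the same formulas for \eqref{limit}.
\end{proof}

\subsection{Exact amplitude equations}
The field $\mathcal V$ has only rotational symmetry, and a truncated normal form would not by itself control the dynamics near the thresholds. We use instead a Lyapunov--Schmidt parametrization in the spirit of \cite{KV}. Below, $q=(|\eta_+|^2,|\eta_-|^2)$ and $g\eta=(g_+\eta_+,g_-\eta_-)$.

\begin{lemma}\label{l:amp}
There are an equivariant change of variables $\zeta=\Psi(\eta)$ with $D\Psi=I+O(|\eta|^2)$ and real functions $g_\pm,\omega_\pm$ of $(q,K)$, all uniformly bounded in $C^2$, such that
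\begin{equation}\label{exact}
\dot\eta=(\ii\omega_+\eta_+,\ii\omega_-\eta_-)+D\Psi(\eta)^{-1}g\eta .
\end{equation}
Moreover, $g_\pm(0,K)=\re\lambda_\pm(K)$ and $\omega_\pm\to\nu_*$, and
\begin{equation}\label{Dg}
\partial_Kg_\pm\to A_1,\qquad\partial_{q_\pm}g_\pm\to A_2^{(1)},\qquad\partial_{q_\mp}g_\pm\to A_2^{(2)}
\end{equation}
as $(\eps,q,K)\to(0,0,\hat K)$.
\end{lemma}
\begin{proof}
Consider $Z(\xi)=e^{\ii\xi}\eta+Y(\xi)$, where $Y$ is $2\pi$-periodic and has no first Fourier harmonic. For $(\omega,\omega')$ near $(\nu_*,0)$, require that
\[
\mathcal V(Z)-\omega Z'-\omega'JZ
\]
consist of its first harmonic alone. The operator $\nu_*(\partial_\xi-\ii)$ is an isomorphism from $C^1$ to $C^0$ on periodic functions without a first harmonic. The implicit function theorem therefore gives $Y=O(|\eta|^3)$, with uniform $C^6$ bounds.

The construction commutes with $e^{\varphi J}$ and with shifts of $\xi$, hence with independent phase changes of $\eta_+$ and $\eta_-$. So the remaining harmonic has components
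\[
\eta_\pm\bigl(\lambda_\pm+k_\pm(q,\omega,\omega',K)-\ii\omega_\pm\bigr),\qquad\omega_\pm=\omega\pm\omega' .
\]
The functions $k_\pm$ are $C^5$ and even in each of the real amplitudes, hence $C^2$ in $q$. They vanish at $q=0$, and their linear parts are the cubic coefficients of Lemma~\ref{l:cm}.

Solve $\omega_\pm=\im(\lambda_\pm+k_\pm)$ for $\omega_\pm(q,K)$, and put $g_\pm=\re(\lambda_\pm+k_\pm)$ and $\Psi(\eta)=Z(0)$. Then $Z(\xi)=\Psi(e^{\ii\xi}\eta)$. At $\xi=0$ our requirement becomes
\[
\mathcal V(\Psi(\eta))=D\Psi(\eta)(\ii\omega\eta+\omega'J\eta)+g\eta,
\]
which is \eqref{exact}.
\end{proof}

Extend $g$ to negative $q_\pm$ with uniform $C^2$ bounds. We work in a ball $|\eta|\le r_0$, choosing first $r_0$ small and then $\eps$ and $|K-\hat K|$ small. The limit matrix in \eqref{Dg} is invertible. So $g$ has a unique nearby zero $q^*$, and $|g(q)|\ge c|q-q^*|$.

\begin{lemma}\label{l:lyap}
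There is a $C^1$ function $E(q)$ such that $\dot E\ge|g\eta|^2$ along the solutions of \eqref{exact} in this ball. The same holds for the planar system $\dot q_\pm=2q_\pm g_\pm(q)$, $q_\pm\ge0$.
\end{lemma}
\begin{proof}
In this proof, number the components so that $q_1^*\ge q_2^*$, and put $p_j=\sqrt{q_j}$. Write
\[
g_1=g_1(q_1,0)+q_2c_1(q),\qquad g_2=g_2(0,q_2)+q_1c_2(q).
\]
The functions $c_j$ are uniformly Lipschitz and close to $A_2^{(2)}$. Let $c_j^*=c_j(q^*)$ and $m=\max(q_1^*,0)$, and put $\psi(x)=2x(x-m)/(x+m)$. For $x\ge0$,
\[
|\psi|\le2\min(x,|x-q_1^*|),\qquad|\psi'-1|\le3,\qquad x|\psi'-1|\le3|x-q_1^*| .
\]
Define
\[
E=\int_0^{q_1}g_1(x,0)\,dx+\int_0^{q_2}g_2(0,x)\,dx+c_2^*q_1q_2+(c_1^*-c_2^*)\,q_2\psi(q_1).
\]
Then
\begin{align*}
\partial_1E-g_1&=q_2(c_1^*-c_1)+(c_1^*-c_2^*)\,q_2(\psi'(q_1)-1),\\
\partial_2E-g_2&=q_1(c_2^*-c_2)+(c_1^*-c_2^*)\,\psi(q_1).
\end{align*}
Put $\mathfrak m=\min(p_1,p_2)|q-q^*|$, so that $\mathfrak m\le C|g\eta|$. After multiplication by $p_1$ and $p_2$ respectively, the first terms on the right are $O(r_0^2\mathfrak m)$. For the second terms we claim that
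\[
p_1q_2|\psi'-1|+p_2|\psi|\le C\mathfrak m .
\]
If $p_2\le2p_1$, this follows from $p_1q_2\le2p_2q_1$ and the bounds on $\psi$. If $p_2>2p_1$, then $\frac34q_2\le q_2-q_1\le\sqrt2|q-q^*|$, because $q_1^*\ge q_2^*$. The left side is then at most $4p_1q_2\le8\mathfrak m$.

Since $c_1^*-c_2^*$ is small, $\nabla_\eta E$ differs from $2g\eta$ by an arbitrarily small multiple of $|g\eta|$. The first term of \eqref{exact} preserves $q$, and $D\Psi$ is close to $I$, so the inequality follows. The planar system is the case $D\Psi=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Existence.} By \eqref{Dg}, the equation $g_j=0$ on the $q_j$-axis has a unique nearby root $Q_j(K)=(1+o(1))m_j$. The stationary points of the planar system are thus the origin, the axis points with $Q_j>0$, and $q^*$ when both its components are positive.

At each of them $g\eta=0$, and \eqref{exact} reduces to $\dot\eta_\pm=\ii\omega_\pm\eta_\pm$ with constant frequencies. By equivariance, the axis points give rotating spirals. The point $q^*$ gives a solution that is periodic in a frame rotating with speed $(\omega_--\omega_+)/(2n_*)$. The form \eqref{form} follows from $f_{\pm n_*}\to1$, and the amplitudes follow from \eqref{Dg}.

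Let $t_j(K)$ be the value of the other component of $g$ at the root $Q_j$. By \eqref{Dg},
\[
t_j'=A_1(1-\chi)+o(1),\qquad\frac{dq_j^*}{dK}=\frac{A_1}{|A_2^{(1)}|(1+\chi)}+o(1)>0,
\]
and
\[
t_1(K_1)=-(A_1+o(1))(K_2-K_1),\qquad t_2(K_2)=(A_1+o(1))(K_2-K_1).
\]
If $|\chi|<1$, let $K_3$ be the zero of $t_1$; in this case $t_2>0$ for $K>K_2$. If $\chi>1$, let $K_3$ be the zero of $t_2$; in this case $t_1<0$ for $K>K_1$. Either way $K_3$ has the stated asymptotics. At $K=K_3$ the point $q^*$ lies on the boundary of the quadrant. Both of its components increase with $K$, so it is interior exactly when $K>K_3$.

\emph{Completeness.} By Assumption~\ref{H}, $A_2^{(1)}(q_1^2+q_2^2)+2A_2^{(2)}q_1q_2\le-c|q|^2$ on the quadrant. Hence $|\eta|$ decreases on the sphere $|\eta|=r_0$, and the ball is forward invariant for both systems. By Lemma~\ref{l:lyap} and LaSalle's principle, $q(t)$ converges to one of the finitely many stationary points. Taking $r_0\ll\delta$ and $\delta_0\ll r_0$, we transfer this to \eqref{model} by the tracking property in Lemma~\ref{l:cm}.

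\emph{Stability.} In either system, a stationary value of $q$ that is a strict local maximum of $E$ on the quadrant is asymptotically stable. Any other is unstable, because arbitrarily close to it there are points with no smaller value of $E$, and these must converge to a different stationary value. So stability for \eqref{exact} coincides with stability for the planar system, and the tracking estimate carries it over to \eqref{model}.

In the planar system, the eigenvalues at the origin are $2\re\lambda_\pm(K)$. At $\mathsf R_j$ they are $2Q_j\partial_jg_j<0$ and $2t_j$. At $\mathsf P$ the Jacobian $2\operatorname{diag}(q^*)D_qg$ has negative trace, and its determinant has the sign of $1-\chi^2$. These signs give the third claim.
\end{proof}

\end{document}
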